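\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\e}{{\bf e}}
\newcommand{\rin}{{\rm in}}
\newcommand{\rout}{{\rm out}}
\newcommand{\rL}{{\rm L}}
\newcommand{\rR}{{\rm R}}

\begin{document}

\centerline{\Large \bf The Sign Structure of the Tetrahedron Equation}
\vskip 2mm
\centerline{\Large \bf and an Eight-State Solution with Twelve Parameters}

\vskip 15mm
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\centerline{\bf Abstract}
\vskip 3mm

We show that a local sign factor converts every even two-state solution
of the graded tetrahedron equation into a solution of the ordinary
tetrahedron equation for spins interacting around a cube. This gives an
eight-state solution with twelve independent parameters, compared with
five for the Bazhanov-Baxter solution. Its weights are $3\times3$
determinants with signs. We compute the partition function on finite
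periodic lattices, prove that the layer transfer matrices commute, and
show that the generic model is neither a Bazhanov-Baxter model nor a
limit of such models.

\section{Introduction}

The study of integrable lattice models in three dimensions is limited by
the small supply of solutions of the tetrahedron equation. Zamolodchikov
\cite{Z} proposed a two-color solution, and Baxter \cite{B} proved it.
Bazhanov and Baxter \cite{BB} extended the model to $N$ states. The
tetrahedron equation for this extension was established by Kashaev,
Mangazeev and Stroganov \cite{KMS}, and its vertex form was found in
Ref.~\cite{SMS}. In this family each weight depends on three parameters,
and the whole equation depends on five.

Horibe and Shigemoto \cite{HS} searched for further solutions among
weights of the Bazhanov-Baxter form and obtained one for every $N$. As we
recall in \S2.1, it has two effective parameters.

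Much of the later progress concerns spins with infinitely many values.
\cite{BS06,MBS} In that setting, solutions with six spectral parameters
have recently been constructed. \cite{BKMS,Y} For finitely many states,
the other solutions known to us are special or planar solutions related
to the above family, \cite{K93,H94,SMS} permutation-type operators and
their linear combinations, \cite{H97,K16} and solutions made from
Clifford generators. \cite{PK} More parameters can also be obtained by
assembling a block of several cubes from weights of the Bazhanov-Baxter
type. \cite{BMS,GPS}

Free fermions are another natural source of solutions. They were
introduced into this problem by Bazhanov and Stroganov, \cite{BS84} and
related equations were studied in Refs.~\cite{AKS,DK}. However,
fermionic weights obey a graded equation, which contains exchange signs.
They do not, as they stand, solve the equation for a spin model.

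In this paper, we first show that the exchange signs can be removed
exactly. The factor that removes them is a cup product which is well known
in the theory of bosonization. \cite{GW,GK,CKR,CT} Our observation is that
it accounts for the whole difference between the graded and the ordinary
tetrahedron equations. We then obtain the following results.

\noindent
i) There is an explicit eight-state solution of the ordinary tetrahedron
equation which depends on eight arbitrary vectors in ${\mathbb C}^3$.

\noindent
ii) Its partition function on a periodic lattice is a sum of eight
explicit products, and its layer transfer matrices commute.

\noindent
iii) Each weight has seven essential parameters, and the equation has
twelve. A generic weight is not equivalent to a Bazhanov-Baxter weight
for any $N$, or to a limit of such weights.

\section{The sign structure of the tetrahedron equation}

We first place both sides of the tetrahedron equation on a
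four-dimensional cube. Next we pass from the spins to colors on the edges
and occupation numbers on the faces. In these variables we can compare
the ordinary equation with the graded one.

\subsection{Formulation of the model}

A spin is placed at each site of a simple cubic lattice, and each cube has
a weight $W(a|e,f,g|b,c,d|h)$. The corners $e,f,g$ are the neighbors of
$a$, and $h,b,c,d$ are opposite to $a,e,f,g$, respectively. The partition
function is $Z=\sum_{\rm spins}\prod_{\rm cubes}W$. We use the
tetrahedron equation in the same form as Ref.~\cite{HS}:
\begin{align}
&\sum_{d} W(a_4|c_2,c_1,c_3|b_1,b_3,b_2|d)\,
 W'(c_1|b_2,a_3,b_1|c_4,d,c_6|b_4)\nonumber\\
&\qquad\times W''(b_1|d,c_4,c_3|a_2,b_3,b_4|c_5)\,
 W'''(d|b_2,b_4,b_3|c_5,c_2,c_6|a_1)\nonumber\\
&=\sum_{d} W'''(b_1|c_1,c_4,c_3|a_2,a_4,a_3|d)\,
 W''(c_1|b_2,a_3,a_4|d,c_2,c_6|a_1)\nonumber\\
&\qquad\times W'(a_4|c_2,d,c_3|a_2,b_3,a_1|c_5)\,
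 W(d|a_1,a_3,a_2|c_4,c_5,c_6|b_4).
\label{TE}
\end{align}

In the notation of Ref.~\cite{HS}, a Bazhanov-Baxter weight is an
algebraic function of the three ratios $x_1:x_2:x_3:x_4$. The solution of
that paper has $x_1=x_2$ and $x_3=\omega x_4$, so that only $x_3/x_1$
remains. The conditions $x_1/x_3=x'_1/x'_3$ and
$x''_1/x''_3=x'''_1/x'''_3$ derived there then leave two parameters in
Eq.~(\ref{TE}).

\subsection{The tetrahedron equation on the four-dimensional cube}

We label a corner $x\in\{0,1\}^4$ by the set of indices $i$ with $x_i=1$,
and we place the spins of Eq.~(\ref{TE}) as follows:
\begin{equation}
\begin{array}{c|cccccccc}
\text{spin}&c_3&b_3&a_4&b_1&a_2&c_2&c_5&c_1\\
\text{corner}&\emptyset&1&2&3&4&12&14&23\\ \hline
\text{spin}&c_4&b_2&a_1&b_4&a_3&c_6&d\ (\text{left})&d\ (\text{right})\\
\text{corner}&34&123&124&134&234&1234&13&24
\end{array}
\label{corners}
\end{equation}
We also write $W=W_{123}$, $W'=W_{124}$, $W''=W_{134}$ and
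$W'''=W_{234}$. Comparing Eqs.~(\ref{TE}) and (\ref{corners}), we see that
$W_{ijk}$ $(i<j<k)$ always occupies a cube spanned by the directions
$i,j,k$, with
\begin{equation}
(a|e,f,g|b,c,d|h)=(j\,|\,ij,\,jk,\,\emptyset\,|\,k,\,i,\,ijk\,|\,ik).
\label{slots}
\end{equation}
The fourth coordinate is fixed. On the left-hand side it is $x_4=0$,
$x_3=1$, $x_2=0$ and $x_1=1$ for $W,W',W''$ and $W'''$, respectively. On
the right-hand side it has the opposite values. Thus the eight weights
occupy the eight facets of the four-dimensional cube.

We call the three faces of a cube that contain $a$ incoming, and the
three that contain $h$ outgoing. For each pair $ij$ there are four parallel
squares in the four-dimensional cube. We name them according to the values
of the other two coordinates:
\begin{equation}
\begin{array}{c|c|cccc}
ij&\text{coordinates}&\rin&\rL&\rR&\rout\\ \hline
12&x_3x_4&00&10&01&11\\
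13&x_2x_4&10&00&11&01\\
14&x_2x_3&11&01&10&00\\
23&x_1x_4&00&10&01&11\\
24&x_1x_3&01&11&00&10\\
34&x_1x_2&00&10&01&11
\end{array}
\label{squares}
\end{equation}
The squares L contain the corner $13$, and the squares R contain the
corner $24$. The other twelve squares contain neither.

Each pair $ij$ belongs to two cubes on the left-hand side of
Eq.~(\ref{TE}). In the first of them, the square ``in'' is incoming and L
is outgoing. In the second, L is incoming and ``out'' is outgoing. The
same holds on the right-hand side with R in place of L.

\subsection{Colors and occupation numbers}

From now on a spin is a triple $\sigma=(\sigma^1,\sigma^2,\sigma^3)$ of
elements of ${\mathbb Z}_2$, so that there are eight states. Let $\sigma$
and $\tau$ be the spins at $x$ and $x+\e_i$. We give the edge joining them
the color $\phi_i(x)\in{\mathbb Z}_2$, where
\begin{equation}
\phi_1=\sigma^1,\qquad \phi_2=\sigma^2,\qquad
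\phi_3=\sigma^3+\tau^1,\qquad \phi_4=\sigma^3+\tau^2 .
\label{colors}
\end{equation}
The occupation number of a square, which we regard as $0$ or $1$, is
\begin{equation}
n_{ij}(x)=\phi_i(x)+\phi_i(x+\e_j)+\phi_j(x)+\phi_j(x+\e_i)\pmod 2 .
\end{equation}
For a cube with directions $i<j<k$ and with the corner $g$ at $x$, we
number the faces by
\begin{align}
&n_1=n_{ij}(x),&&n_2=n_{ik}(x+\e_j),&&n_3=n_{jk}(x),\nonumber\\
&n_4=n_{ij}(x+\e_k),&&n_5=n_{ik}(x),&&n_6=n_{jk}(x+\e_i).
\label{faces}
\end{align}
The faces $1,2,3$ are incoming and $4,5,6$ are outgoing. Since each edge
lies in two faces, we have the parity rule
\begin{equation}
n_1+n_2+\cdots+n_6=0\pmod 2 .
\label{parity}
\end{equation}
We attach to the cube the quantity
\begin{equation}
Q=\phi_i(x)\,n_{jk}(x+\e_i)+\phi_j(x)\,n_{ik}(x+\e_j)
 +\phi_k(x)\,n_{ij}(x+\e_k)\pmod 2 .
\label{Q}
\end{equation}
This is the cup product $\phi\cup\delta\phi$ on the cubic lattice.
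\cite{CT}

\subsection{Removal of the exchange signs}

Let $S_{ijk}(n_1,\ldots,n_6)$ be four functions which are even, that is,
which vanish unless Eq.~(\ref{parity}) holds. The graded tetrahedron
equation is
\begin{equation}
\sum_{n^\rL}(-1)^{K_\rL}S_{123}S_{124}S_{134}S_{234}
=\sum_{n^\rR}(-1)^{K_\rR}S_{234}S_{134}S_{124}S_{123}.
\label{graded}
\end{equation}
Here each $S$ is evaluated on the faces of its cube, the twelve numbers
$n^\rin_{ij}$, $n^\rout_{ij}$ are fixed, and each sum runs over six
numbers. The exchange signs are given by
\begin{align}
K_\rL&=n^\rL_{13}n^\rL_{24}+n^\rout_{12}n^\rin_{34}
 +n^\rout_{14}n^\rout_{23},\nonumber\\
K_\rR&=n^\rR_{13}n^\rR_{24}+n^\rin_{12}n^\rout_{34}
 +n^\rin_{14}n^\rin_{23}.
\label{K}
\end{align}
We now assume Eq.~(\ref{graded}) and show, in two steps, that
\begin{equation}
W_{ijk}=(-1)^{Q}\,S_{ijk}(n_1,\ldots,n_6)
\label{W}
\end{equation}
satisfies Eq.~(\ref{TE}). We fix the fourteen outer spins, which fixes all
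the $n^\rin$ and $n^\rout$.

\vskip 2mm
\noindent
i) {\it The sum over the inner spin}

By Eq.~(\ref{colors}), the spin $d$ contributes to the colors of its four
edges, in the directions $1,2,3,4$, the amounts
\begin{equation}
(0,\,d^2,\,d^1,\,d^3)\ \text{ on the left},\qquad
(d^1,\,0,\,d^3,\,d^2)\ \text{ on the right}.
\end{equation}
Its contribution to $n^\rL_{ij}$ or $n^\rR_{ij}$ is the sum of the $i$-th
and $j$-th entries. Hence the eight values of $d$ give eight different sets
$\{n^\rL_{ij}\}$, all of which obey the parity rule in the four cubes.

These four parity rules are linear equations of rank three for six
unknowns, so they have no further solutions. Since $S$ is even, the sum
over $d$ on the left is therefore the same as the sum over all $n^\rL$. The
same argument applies on the right.

\vskip 2mm
\noindent
ii) {\it The sum of $Q$ over the eight cubes}

Let $Q_\rL$ and $Q_\rR$ be the sums of $Q$ over the four cubes on the
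left and on the right. Denoting by $j,k$ the two indices different from
$i$ and $l$, we have, modulo 2,
\begin{equation}
Q_\rL+Q_\rR=\sum_{i\ne l}\left[\phi_i(0)\,n_{jk}(\e_i)
 +\phi_i(\e_l)\,n_{jk}(\e_i+\e_l)\right].
\end{equation}
For fixed $i$, the parity rule in the cube $x_i=1$ reads
$\sum_{l\neq i} n_{jk}(\e_i)=\sum_{l\neq i} n_{jk}(\e_i+\e_l)$. We use it
in the first term and combine the terms $(i,l)$ and $(l,i)$. This gives
\begin{equation}
Q_\rL+Q_\rR=\sum_{i<l}n_{il}(0)\,n_{jk}(\e_i+\e_l)=K_\rL+K_\rR ,
\label{stokes}
\end{equation}
where the last equality is read off from Eq.~(\ref{squares}). The terms
$il=13,34,14$ form $K_\rL$, and the terms $il=24,12,23$ form $K_\rR$.

Thus $Q_\rL+K_\rL=Q_\rR+K_\rR$ for arbitrary values of the two inner
spins. The first expression does not contain the spin at the corner $24$,
and the second does not contain the spin at the corner $13$. Hence both
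equal a constant $C$ which depends only on the outer spins.

Combining i) and ii), each side of Eq.~(\ref{TE}) is $(-1)^C$ times the
corresponding side of Eq.~(\ref{graded}). We have therefore proved the
following.

\vskip 2mm
\noindent
(I) {\it For every even solution $S$ of the graded equation
{\rm(\ref{graded})}, the eight-state weights {\rm(\ref{W})} satisfy the
ordinary tetrahedron equation {\rm(\ref{TE})}.}
\vskip 2mm

The weight (\ref{W}) depends only on the twelve colors of the cube. If we
sum over the four inner colors instead of over $d$, every term is counted
twice on both sides. Hence Eq.~(\ref{W}) is also a two-color solution of
the string scattering form \cite{Z} of the equation.

\section{A new solution of the tetrahedron equation}

\subsection{The Boltzmann weights}

We attach two arbitrary vectors $u_i,v_i\in{\mathbb C}^3$ to each
direction $i=1,\ldots,4$. In a cube, the face $x_i=0$ carries $u_i$ and
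the face $x_i=1$ carries $v_i$. With the numbering (\ref{faces}), the six
faces carry
\begin{equation}
(p_1,p_2,p_3,p_4,p_5,p_6)=(u_k,v_j,u_i,v_k,u_j,v_i).
\end{equation}
We write $[p\,p'p'']$ for the determinant of three vectors, and we agree
that a vector with exponent $0$ is omitted. We define
\begin{equation}
S_{ijk}=(-1)^{(n_4+n_5)(n_5+n_6)}
\left[p_1^{n_1}\,p_2^{n_2}\,p_3^{n_3}\,
p_6^{1-n_6}\,p_5^{1-n_5}\,p_4^{1-n_4}\right]
\label{S}
\end{equation}
if $n_1+n_2+n_3=n_4+n_5+n_6$, and $S_{ijk}=0$ otherwise. In the first case
exactly three vectors remain in the bracket.

With $\Delta=[p_6\,p_5\,p_4]$, these numbers are the coefficients in
Cramer's rule for exterior products:
\begin{equation}
\Delta\; p_1^{n_1}\wedge p_2^{n_2}\wedge p_3^{n_3}
=\sum_{n_4,n_5,n_6}S_{ijk}\;
p_6^{n_6}\wedge p_5^{n_5}\wedge p_4^{n_4}.
\label{cramer}
\end{equation}
To check this, we multiply by
$p_6^{1-n_6}\wedge p_5^{1-n_5}\wedge p_4^{1-n_4}$. The reordering on the
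right is odd exactly for $(n_4,n_5,n_6)=(0,1,0)$ and $(1,0,1)$, which gives
the sign in Eq.~(\ref{S}).

\subsection{Verification of the graded equation}

The weight (\ref{S}) is of the free-fermion type, \cite{BS84,AKS} and its
parametrization by determinants is in the spirit of Ref.~\cite{DK}. We
regard the graded equation as an auxiliary step and claim no priority for
it. We give a proof because we need it without any constraint on the
vectors.

Let $U={\rm Sym}^2{\mathbb C}^3$, which has dimension six. To a square with
directions $ij$ and remaining coordinates $x_k,x_l$ we attach the product
$w_kw_l\in U$, where $w_m=u_m$ if $x_m=0$ and $w_m=v_m$ if $x_m=1$. In a
cube with $x_l$ fixed, the six faces then carry $w_lp_1,\ldots,w_lp_6$.
Multiplication by $w_l$ is a linear map from ${\mathbb C}^3$ to $U$, so
Eq.~(\ref{cramer}) also holds for these six elements in the exterior
algebra of $U$.

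We start from the exterior product of the occupied ``in'' squares, taken
in the order $(12,13,23,14,24,34)$. A cube $ijk$ replaces three
consecutive factors $(ij,ik,jk)$ by $(jk,ik,ij)$ according to
Eq.~(\ref{cramer}). An unlabeled arrow below denotes exchanges of
neighboring factors. Along the left-hand side we have
\begin{align}
&(12,13,23,14,24,34)\xrightarrow{123}(23,13,12,14,24,34)\nonumber\\
&\xrightarrow{124}(23,13,24,14,12,34)\longrightarrow(23,24,13,14,34,12)
\nonumber\\
&\xrightarrow{134}(23,24,34,14,13,12)\xrightarrow{234}(34,24,23,14,13,12)
\nonumber\\
&\longrightarrow(34,24,14,23,13,12).
\end{align}
The three exchanges produce the sign $(-1)^{K_\rL}$. Along the right-hand
side we have
\begin{align}
&(12,13,23,14,24,34)\longrightarrow(12,13,14,23,24,34)\nonumber\\
&\xrightarrow{234}(12,13,14,34,24,23)\xrightarrow{134}(12,34,14,13,24,23)
\nonumber\\
&\longrightarrow(34,12,14,24,13,23)\xrightarrow{124}(34,24,14,12,13,23)
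\nonumber\\
&\xrightarrow{123}(34,24,14,23,13,12),
\end{align}
and the exchanges produce $(-1)^{K_\rR}$.

Both chains expand the same element, namely the initial product times the
four determinants $\Delta$, in exterior products of the ``out'' squares.
The coefficients are the two sides of Eq.~(\ref{graded}). By
Eq.~(\ref{squares}), the ``out'' squares carry
\begin{equation}
v_3v_4,\quad u_2v_4,\quad u_2u_3,\quad v_1v_4,\quad v_1u_3,\quad v_1v_2 .
\end{equation}
These form a basis of $U$ when $u_i=v_i$ for all $i$, the vectors
$v_1,v_2,v_3$ are independent, and $v_4=v_1+v_2+v_3$. Hence they form a
basis for generic vectors, and the two sets of coefficients are then
equal. Since Eq.~(\ref{graded}) is a polynomial identity, it holds for all
vectors. Applying (I), we obtain our main result.

\vskip 2mm
\noindent
(II) {\it For arbitrary $u_i,v_i\in{\mathbb C}^3$ $(i=1,\ldots,4)$, the
eight-state weights defined by Eqs.~{\rm(\ref{W})} and {\rm(\ref{S})}
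satisfy the tetrahedron equation {\rm(\ref{TE})}.}

\subsection{Spherical trigonometry parametrization}

The usual spherical geometry gives a subfamily. Take four great circles on
the unit sphere, and let $\alpha_i,\beta_i$ be an orthonormal basis of the
plane of the $i$-th circle. We put
\begin{equation}
u_i=\alpha_i-\sqrt{-1}\,\beta_i,\qquad v_i=\alpha_i+\sqrt{-1}\,\beta_i .
\end{equation}
The determinants are invariant under rotations. Hence $W_{ijk}$ depends
only on the spherical triangle formed by the circles $i,j,k$ and on one
angle for each circle, which fixes the basis.

The six angles between the circles obey Zamolodchikov's constraint, namely
the vanishing of the Gram determinant of the four normals. No second
constraint, such as that of Ref.~\cite{HS}, is needed. In this subfamily
the eight vectors are null vectors of the spin 1 representation, so they
lie on a conic in the projective plane. The general solution (II) is free
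of this restriction.

\section{The partition function of the new model}

We take a periodic $L_1\times L_2\times L_3$ lattice with $L_i\ge2$ and
$V=L_1L_2L_3$. For any three of the four directions, Eq.~(\ref{colors})
can be solved uniquely for the spins. For example, for $W_{134}$ we find
$\sigma^1$, $\sigma^3$ and $\sigma^2$ in turn. Hence $Z$ is a sum over
independent colors on all the edges. It suffices to treat $W_{123}$.

\subsection{The total sign}

Each face $s$ of the lattice is outgoing for one cube and incoming for
another. We attach to it anticommuting variables $\xi_s$ and $\eta_s$ for
these two cubes, respectively. The six variables of a cube are denoted by
$\gamma_1,\ldots,\gamma_6$ in the order (\ref{faces}), so that
$\gamma_1,\gamma_2,\gamma_3$ are $\eta$'s and $\gamma_4,\gamma_5,\gamma_6$
are $\xi$'s. For $n$ obeying the parity rule, we define $\kappa(n)=\pm1$ by
\begin{equation}
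\prod_{\rm cubes}\gamma_1^{n_1}\gamma_2^{n_2}\cdots\gamma_6^{n_6}
=\kappa(n)\prod_s(\xi_s\eta_s)^{n_s}.
\label{kappa}
\end{equation}
We show that
\begin{equation}
\prod_{\rm cubes}(-1)^Q=\kappa(n).
\label{total}
\end{equation}
This is the cubic lattice form of a known property of the Gu-Wen sign.
\cite{GW,GK,CT} We verify it directly in our conventions.

Both sides are $1$ when all colors vanish, so it is enough to compare their
changes when one color $\phi_i(x)$ is flipped. Let $j<k$ be the other two
directions. In $\sum Q$, this color multiplies $n_{jk}(x+\e_i)$. The four
faces that contain the edge also change, and the colors multiplying them
are the four edges of the square $jk$ at $x-\e_j-\e_k$. Hence $\sum Q$
changes by
\begin{equation}
n_{jk}(x+\e_i)+n_{jk}(x-\e_j-\e_k).
\label{change}
\end{equation}

The sign $\kappa$ comes only from reordering distinct variables, so we may
compute it with $\gamma^2=1$. For $a<b$, multiplying
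$\gamma_1^{n_1}\cdots\gamma_6^{n_6}$ on the right by $\gamma_a\gamma_b$
flips $n_a$ and $n_b$ and gives the sign $(-1)^{n_{a+1}+\cdots+n_b}$.

The edge belongs to four cubes $A,B,C,D$, whose corners $g$ are at $x$,
$x-\e_j-\e_k$, $x-\e_j$ and $x-\e_k$. We list the two faces $(a,b)$ of each
cube that contain the edge, together with the exponent of the sign,
simplified by Eq.~(\ref{parity}):
\begin{equation}
\begin{array}{c|llll}
i&\qquad A&\qquad B&\quad C&\quad D\\ \hline
1&(1,5):\,n_1+n_6&(2,4):\,n_3+n_4&(1,2):\,n_2&(4,5):\,n_5\\
2&(1,3):\,n_2+n_3&(4,6):\,n_5+n_6&(1,6):\,n_1&(3,4):\,n_4\\
3&(3,5):\,n_4+n_5&(2,6):\,n_1+n_2&(5,6):\,n_6&(2,3):\,n_3
\end{array}
\label{table}
\end{equation}
Writing $A_a$ for the variable $\gamma_a$ of the cube $A$, and so on, we
have in the three cases
\begin{align}
A_1A_5\cdot B_2B_4\cdot C_1C_2\cdot D_4D_5
&=A_5C_2\cdot D_4A_1\cdot B_4C_1\cdot D_5B_2,\nonumber\\
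A_1A_3\cdot B_4B_6\cdot C_1C_6\cdot D_3D_4
&=C_6A_3\cdot D_4A_1\cdot B_4C_1\cdot B_6D_3,\nonumber\\
A_3A_5\cdot B_2B_6\cdot C_5C_6\cdot D_2D_3
&=C_6A_3\cdot A_5D_2\cdot C_5B_2\cdot B_6D_3 .
\label{four}
\end{align}
The factors on the right are the $\xi_s\eta_s$ of the four faces that
change.

We multiply Eq.~(\ref{kappa}) by Eq.~(\ref{four}). On the left, the sum of
the exponents in each row of Eq.~(\ref{table}) equals Eq.~(\ref{change})
plus the occupation numbers of these four faces. On the right, the same
four numbers appear, because $(\xi_s\eta_s)^2=-1$. They cancel, and so the
exponent of $\kappa$ changes by Eq.~(\ref{change}). This proves
Eq.~(\ref{total}).

\subsection{The product formula}

Suppose first that $\Delta\ne0$, and write $p_a=\sum_{b=4}^6M_{ab}\,p_b$
for $a=1,2,3$. By Eq.~(\ref{cramer}),
\begin{equation}
\sum_n S_{123}(n)\,\gamma_1^{n_1}\cdots\gamma_6^{n_6}
=\Delta\exp\Bigl(\sum_{a,b}\gamma_aM_{ab}\gamma_b\Bigr),
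\end{equation}
where the $\gamma$'s are now Grassmann variables. We take the product over
all cubes and integrate with the weight $\prod_s e^{\xi_s\eta_s}$,
normalized so that $1$ and $\xi_s\eta_s$ both have integral $1$. The
Gaussian integral gives
\begin{equation}
\sum_n\kappa(n)\prod_{\rm cubes}S_{123}=\Delta^V\det(1-{\cal M}).
\label{gauss}
\end{equation}
Here ${\cal M}$ is the $3V\times3V$ matrix with the entry $M_{ab}$ from the
face $a$ to the face $b$ of each cube.

The faces $4,5,6$ of a cube are the faces $1,2,3$ of its neighbors in the
directions $\e_3,-\e_2,\e_1$. A Fourier transformation therefore turns
Eq.~(\ref{gauss}) into a product over $z_i^{L_i}=1$ of
\begin{align}
P(z_1,z_2,z_3)&=\Delta\det\bigl(1-{\rm diag}(z_3,z_2,z_1)\tilde M\bigr)
\nonumber\\
&=[\,v_1-z_1u_1,\ u_2-z_2v_2,\ v_3-z_3u_3\,],
\label{P}
\end{align}
where $\tilde M_{ab}=M_{a,b+3}$.

A configuration $n$ obeying the parity rule comes from colors exactly when
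each of the three coordinate planes $x_i=0$ contains an even number of
occupied faces. It then comes from $2^{V+2}$ colorings, which is the number
of ${\mathbb Z}_2$ one-cocycles on this torus. We impose the three
conditions by giving a factor $\epsilon_i=\pm1$ to each occupied face in
the plane $x_i=0$ and averaging over $\epsilon_i$. This changes the
boundary condition to $z_i^{L_i}=\epsilon_i$. Using Eq.~(\ref{total}), we
obtain
\begin{equation}
Z=2^{V-1}\sum_{\epsilon_1,\epsilon_2,\epsilon_3=\pm1}\
\prod_{z_i^{L_i}=\epsilon_i}P(z_1,z_2,z_3).
\label{Z}
\end{equation}
Both sides are polynomials in the vectors, so the assumption $\Delta\ne0$
can be dropped.

\subsection{The transfer matrices}

Let $\Phi$ and $\Phi'$ be the colors in two neighboring planes
$x_3={\rm const}$. We define $t(\Phi,\Phi')$ as the product of the weights
in the layer between them, summed over the colors of the vertical edges.
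Then $Z={\rm Tr}\,t^{L_3}$.

\vskip 2mm
\noindent
i) {\it Commutativity}

Consider two homogeneous layers with different vectors, and fix the colors
$\Phi,\Phi''$ at the bottom and the top. We define $\kappa(n)$ as in
Eq.~(\ref{kappa}), with the unpaired variables of the bottom and top faces
written in a fixed order on the right. The calculation of \S4.1 applies to
every inner edge. Hence Eq.~(\ref{total}) holds up to a sign that depends
only on $\Phi$ and $\Phi''$.

As the inner colors vary, $n$ runs with constant multiplicity over the
configurations that obey the parity rule, have the given boundary values,
and have given parities in the planes $x_1=0$ and $x_2=0$. Therefore
$(tt')(\Phi,\Phi'')$ is a linear combination of coefficients of four
Grassmann integrals, one for each $(\epsilon_1,\epsilon_2)$. The
combination does not depend on the vectors.

For generic vectors, the integral over the vertical faces of one layer
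gives $c\exp(\eta T\xi)$. Here $c$ is a number and $T$ is an
$L_1L_2\times L_1L_2$ matrix which commutes with the translations twisted
by $\epsilon_1,\epsilon_2$. The integral over the middle plane then gives
$cc'\exp(\eta TT'\xi)$. Since $T$ and $T'$ are diagonal in the same basis
of plane waves, this is symmetric in the two layers. Hence $tt'=t't$ for
generic vectors, and so for all vectors.

\vskip 2mm
\noindent
ii) {\it Eigenvalues}

We write $P=F(z_1,z_2)-z_3G(z_1,z_2)$. The product over $z_3$ in
Eq.~(\ref{Z}) is $F^{L_3}-\epsilon_3G^{L_3}$. Summing over $\epsilon_3$, we
find $Z=\sum\Lambda^{L_3}$, where
\begin{equation}
\Lambda=2^{L_1L_2}\prod_{z\notin I}F(z)\prod_{z\in I}G(z).
\label{eig}
\end{equation}
Here $\epsilon_1,\epsilon_2=\pm1$, the point $z=(z_1,z_2)$ runs over the
solutions of $z_i^{L_i}=\epsilon_i$, and $I$ is any subset of these points
with an even number of elements. This holds for all $L_3\ge2$. Hence the
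non-zero numbers (\ref{eig}) are exactly the non-zero eigenvalues of $t$,
with multiplicities.

\vskip 2mm
\noindent
iii) {\it The thermodynamic limit}

Suppose, as is generically the case, that $F$ and $G$ are not identically
zero and have no common zero with $|z_1|=|z_2|=1$. Apart from the condition
that $|I|$ be even, the largest $|\Lambda|$ is obtained for
$I=\{|G|>|F|\}$. That condition costs only a bounded factor, since we can
add or remove one point near a place where both $F$ and $G$ are non-zero.

Thus $(L_1L_2)^{-1}\ln|\Lambda|_{\max}$ is, up to a vanishing error, a
Riemann sum of the continuous function $\ln(2\max(|F|,|G|))$. By Jensen's
formula,
\begin{equation}
\lim_{L_1,L_2\to\infty}\frac{\ln|\Lambda|_{\max}}{L_1L_2}
=\ln2+\int_{[0,2\pi]^3}\frac{d^3\theta}{(2\pi)^3}\,
\ln\bigl|P(e^{i\theta_1},e^{i\theta_2},e^{i\theta_3})\bigr| .
\label{free}
\end{equation}

\subsection{Comparison with the Bazhanov-Baxter model}

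We call two weights equivalent if their partition functions agree on all
the above lattices up to a factor $c^V$. Gauge transformations and changes
of normalization are equivalences.

The coefficients of $P/\Delta$ are, up to sign, the seven principal minors
of $\tilde M$, and $\tilde M$ is an arbitrary $3\times3$ matrix. These
minors are equivalent to the three diagonal entries, the three products
$\tilde M_{ab}\tilde M_{ba}$, and the sum of the two cyclic products
$\tilde M_{12}\tilde M_{23}\tilde M_{31}$ and
$\tilde M_{13}\tilde M_{32}\tilde M_{21}$. The product of the two cyclic
products is fixed by the other data. Hence the seven minors are
independent. Generically they determine $\tilde M$ up to transposition and
conjugation by a diagonal matrix.

Next we show that all seven can be detected. Take $L_1=L_2=3$. Finitely
many of the partition functions with $L_3\ge2$ determine the non-zero
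eigenvalues (\ref{eig}), and there are finitely many ways to label them.
For $\epsilon_1=\epsilon_2=1$, the sets $I=\emptyset$ and $|I|=2$ give
$r(z)r(z')$ for all pairs of the nine points $z_1^3=z_2^3=1$, where
$r=G/F$. These products fix the nine values of $r$ up to a common sign.

If $(F',G')$ gives the same nine values, then $FG'-F'G$ vanishes on a
$3\times3$ grid and has degree at most two in each variable. It is
therefore zero. For generic, and hence coprime, $F$ and $G$, this forces
$P'$ to be proportional to $P$. Thus a generic equivalence class contains
only finitely many $P$ up to normalization.

It follows that this finite set of partition functions, taken up to
normalization, sweeps out a variety of dimension seven. For each $N$, the
Bazhanov-Baxter weights and their limits sweep out a variety of dimension
at most three. Hence, outside a countable union of proper algebraic
subsets, our weights are equivalent to none of them.

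Finally we count the parameters in Eq.~(\ref{TE}). The eight vectors have
24 components. A common $GL_3$ transformation and the rescalings
$(u_i,v_i)\to c_i(u_i,v_i)$ change each $P$ only by a constant. These
transformations account for $9+4-1=12$ dimensions.

There is no further continuous redundancy. By the above, the class of
$W_{123}$ fixes its six vectors up to these transformations and finitely
many choices, and so does the class of $W_{124}$. The two sets share
$u_1,v_1,u_2,v_2$, which generically form a projective frame. Hence the two
$GL_3$ transformations are proportional, and all eight vectors are fixed in
the same sense. We conclude as follows.

\vskip 2mm
\noindent
(III) {\it Each weight of the solution {\rm(II)} has seven essential
parameters, and the solution as a whole has twelve. A generic weight is not
equivalent to a Bazhanov-Baxter weight for any $N$, or to a limit of such
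weights. In particular, it is not equivalent to a weight of
Ref.~{\rm\cite{HS}}.}

\section{Summary}

In this paper, we first placed the tetrahedron equation on a
four-dimensional cube and showed that the exchange signs of the graded
equation are exactly the boundary sum of the local quantity $Q$. Every even
two-state graded solution therefore gives an ordinary eight-state solution.

Next we constructed in this way a solution with twelve essential
parameters, where the solution of Horibe and Shigemoto has two and the
Bazhanov-Baxter solution has five. We obtained its partition function
(\ref{Z}), the spectrum (\ref{eig}) of its commuting transfer matrices, and
its thermodynamic limit (\ref{free}).

The construction has definite limitations. The number of states is fixed,
and the solution does not contain the $N$-state solutions as special cases.
The weights are not non-negative in general, and the model describes free
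fermions coupled to a flat ${\mathbb Z}_2$ gauge field. The statement (I)
does not use the free-fermion property, however, so any interacting even
solution of Eq.~(\ref{graded}) would also give a spin model satisfying the
tetrahedron equation.

\begin{thebibliography}{99}
\bibitem{Z} A.~B.~Zamolodchikov, Commun. Math. Phys. {\bf 79} (1981), 489.
\bibitem{B} R.~J.~Baxter, Commun. Math. Phys. {\bf 88} (1983), 185.
\bibitem{BB} V.~V.~Bazhanov and R.~J.~Baxter, J. Stat. Phys. {\bf 69}
(1992), 453.
\bibitem{KMS} R.~M.~Kashaev, V.~V.~Mangazeev and Yu.~G.~Stroganov,
Int. J. Mod. Phys. {\bf A8} (1993), 587; 1399.
\bibitem{SMS} S.~M.~Sergeev, V.~V.~Mangazeev and Yu.~G.~Stroganov,
hep-th/9504035; see also hep-th/9410049.
\bibitem{HS} M.~Horibe and K.~Shigemoto, solv-int/9909019.
\bibitem{BS06} V.~V.~Bazhanov and S.~M.~Sergeev, J. Phys. {\bf A39} (2006),
3295.
\bibitem{MBS} V.~V.~Mangazeev, V.~V.~Bazhanov and S.~M.~Sergeev,
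arXiv:1308.4773.
\bibitem{BKMS} V.~V.~Bazhanov, R.~M.~Kashaev, V.~V.~Mangazeev and
S.~M.~Sergeev, arXiv:2512.23338.
\bibitem{Y} J.~Yagi, arXiv:2603.09230.
\bibitem{K93} I.~G.~Korepanov, Commun. Math. Phys. {\bf 154} (1993), 85.
\bibitem{H94} J.~Hietarinta, J. Phys. {\bf A27} (1994), 5727.
\bibitem{H97} J.~Hietarinta, q-alg/9702006.
\bibitem{K16} I.~G.~Korepanov, arXiv:1601.00794; arXiv:2404.13913.
\bibitem{PK} P.~Padmanabhan and V.~Korepin, Nucl. Phys. {\bf B1007} (2024),
116664.
\bibitem{BMS} H.~E.~Boos, V.~V.~Mangazeev and S.~M.~Sergeev,
hep-th/9407146; see also hep-th/9504119.
\bibitem{GPS} G.~von Gehlen, S.~Pakuliak and S.~Sergeev, J. Phys. {\bf A37}
(2004), 1159.
\bibitem{BS84} V.~V.~Bazhanov and Yu.~G.~Stroganov, Nucl. Phys. {\bf B230}
(1984), 435.
\bibitem{AKS} J.~Ambj{\o}rn, Sh.~Khachatryan and A.~Sedrakyan,
cond-mat/0508148.
\bibitem{DK} A.~Dimakis and I.~G.~Korepanov, arXiv:2009.02352.
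\bibitem{GW} Z.-C.~Gu and X.-G.~Wen, Phys. Rev. {\bf B90} (2014), 115141.
\bibitem{GK} D.~Gaiotto and A.~Kapustin, arXiv:1505.05856.
\bibitem{CKR} Y.-A.~Chen, A.~Kapustin and D.~Radi\v{c}evi\'c, Ann. Phys.
{\bf 393} (2018), 234.
\bibitem{CT} Y.-A.~Chen and S.~Tata, arXiv:2106.05274.
\end{thebibliography}

\end{document}
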